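\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title[Retracting graphs with connected fibers]%
{Retracting graphs onto their terminals \\ with connected fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Zero-extension, graph minor, flow sparsifier, random partition, Nagata dimension}
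\subjclass[2020]{Primary 68R12; Secondary 05C21, 05C83 and 30L05}

\begin{abstract}
We prove that every weighted graph with \(k\) terminals admits a random retraction onto the terminals which has connected fibers and stretches each distance by a factor \(O(\log k/\log\log k)\) in expectation. For \(\beta\)-decomposable graphs we obtain the factor \(O(\beta)\). This improves the bounds \(O(\log k)\) and \(O(\beta\log\beta)\) of Englert, Gupta, Krauthgamer, R\"acke, Talgam-Cohen and Talwar, and matches the best bounds known when the fibers are allowed to be disconnected. As an application, we obtain minor-based flow sparsifiers of the same quality. Finally, we treat arbitrary graphs whose terminals have bounded Nagata dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}
This article is about contracting a graph onto a prescribed set of vertices without stretching its edges too much. Let \(G=(V,E)\) be a finite connected graph with edge lengths \(\ell\colon E\to(0,\infty)\) and shortest-path metric \(d\), and let \(T\subset V\) be a non-empty set of \textit{terminals}. A \textit{retraction} is a map \(f\colon V\to T\) that fixes every terminal. We call \(f\) \textit{connected} if each fiber \(f^{-1}(t)\) induces a connected subgraph. In this case, contracting the fibers produces a minor of \(G\) with vertex set \(T\), so that properties such as planarity are retained. A random retraction has \textit{stretch at most} \(\alpha\) if
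\[
\Ex\, d(f(u),f(v))\leq \alpha\, d(u,v)
\]
for all \(u\), \(v\in V\). All logarithms are natural. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Every weighted graph with \(k\) terminals admits a random connected retraction of stretch at most
\[
51\,\frac{4+\log k}{\log(4+\log k)}.
\]
\end{theorem}

Retractions are also known as \(0\)-extensions, after Karzanov \cite{Kar}, and random retractions are the standard tool for rounding the metric relaxation of the \(0\)-extension problem. With no condition on the fibers, C\u{a}linescu, Karloff and Rabani \cite{CKR} achieved stretch \(O(\log k)\). Fakcharoenphol, Harrelson, Rao and Talwar \cite{FHRT} lowered this to \(O(\log k/\log\log k)\). Both constructions produce disconnected fibers in general. The first connected construction for general graphs is due to Englert, Gupta, Krauthgamer, R\"acke, Talgam-Cohen and Talwar \cite{EGK}, and it has stretch \(O(\log k)\).

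A similar discrepancy occurs for graphs with good random partitions.

\begin{definition}
Let \(\beta\geq 1\). A weighted graph is \textit{\(\beta\)-decomposable} if for every \(\Delta>0\) there is a random partition of \(V\) into sets of \(d\)-diameter at most \(\Delta\) which separates any two vertices \(u\), \(v\) with probability at most \(\beta\, d(u,v)/\Delta\).
\end{definition}

Such graphs admit random retractions of stretch \(O(\beta)\) (see \cite{AFH}, \cite{CKR}, \cite{LN}), whereas the connected retractions of \cite{EGK} have stretch \(O(\beta\log\beta)\). We show that the logarithmic factor is not needed.

\begin{theorem}\label{thm:beta}
Every \(\beta\)-decomposable weighted graph admits, for every set of terminals, a random connected retraction of stretch at most \(115\beta\).
\end{theorem}

The work \cite{EGK}, which first appeared in 2010, left open whether the bounds \(O(\log k/\log\log k)\) and \(O(\beta)\) can be attained with connected fibers. To our knowledge, neither of its two estimates has been improved since. Theorems~\ref{thm:main} and \ref{thm:beta} give a positive answer in both cases.

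\subsection{Applications}
The motivation for connected retractions in \cite{EGK} comes from vertex sparsification. Let \(c\colon E\to(0,\infty)\) be capacities. A \textit{demand} assigns a non-negative number to each pair of terminals, and it is \textit{routable} if some multicommodity flow meets it within the capacities. Following Leighton and Moitra \cite{LM}, we call a network \(H\) with vertex set \(T\) a \textit{flow sparsifier of quality} \(\alpha\) if every demand routable in \((G,c)\) is routable in \(H\), and every demand routable in \(H\) is routable in \((G,\alpha c)\).

A retraction \(f\) defines a network \(H_f\) on \(T\), in which the capacity of \(\{t,t'\}\) is the total capacity of the edges between \(f^{-1}(t)\) and \(f^{-1}(t')\). A flow sparsifier is \textit{minor-based} if it is a convex combination of networks \(H_f\) with \(f\) connected.

\begin{corollary}\label{cor:flow}
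Every network \((G,c)\) with \(k\geq 3\) terminals has a minor-based flow sparsifier of quality \(O(\log k/\log\log k)\). If \(G\) is \(\beta\)-decomposable for every choice of edge lengths, then it has one of quality \(115\beta\).
\end{corollary}

The first bound was proved in \cite{LM} for sparsifiers that need not be minor-based. Combining the second with a theorem of Conroy and Filtser \cite{CF}, we get the following result.

\begin{corollary}\label{cor:minor}
If \(G\) excludes the complete graph \(K_q\) as a minor, then for all capacities and all sets of terminals it has a minor-based flow sparsifier of quality \(O(\log q)\). In particular, the sparsifier is a convex combination of \(K_q\)-minor-free networks.
\end{corollary}

The previous bound was \(O(\log q\log\log q)\), even for graphs of treewidth at most \(q-2\); see \cite[Corollary 34]{FFI}.

\subsection{On the sharpness of Theorem~\ref{thm:main}}
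Any improvement of the order of growth in Theorem~\ref{thm:main} would improve the theorem of \cite{FHRT} for unrestricted retractions. Lower bounds for the unrestricted problem apply to connected retractions as well. They show that the stretch must sometimes be of order at least \(\sqrt{\log k}\) (see \cite{CKR}), and in fact at least \((\log k)^{2/3-o(1)}\) (see Schwartz and Tur \cite{ST}). We prove no new lower bound here.

One might hope to deduce our theorems from a procedure that makes the fibers of any random retraction connected at constant cost. No such procedure exists. There are graphs with a retraction of stretch \(1\) on which every random connected retraction has stretch as large as we please; see Example~\ref{ex:fold}.

\subsection{A variant for terminals of bounded Nagata dimension}
The proof of Theorem~\ref{thm:beta} uses partitions only near the terminals. It therefore also applies under assumptions on the metric space \((T,d)\) alone. Recall that a metric space has \textit{Nagata dimension at most \(n\) with constant \(\kappa\)} if for every \(\Delta>0\) it can be covered by sets of diameter at most \(\kappa\Delta\) in such a way that no subset of diameter at most \(\Delta\) meets more than \(n+1\) of them (see \cite{LS}).

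\begin{theorem}\label{thm:nagata}
If \((T,d)\) has Nagata dimension at most \(n\) with constant \(\kappa\), then there is a random connected retraction of stretch at most \(2000\,(\kappa+1)\log(n+2)\).
\end{theorem}

For instance, if every ball in \(T\) is covered by \(M\geq 2\) balls of half the radius, then one can take \(\kappa=2\) and \(n=M^2-1\). The stretch is then \(O(\log M)\), whatever the rest of the graph looks like. Random partitions of spaces of finite Nagata dimension were constructed by Naor and Silberman \cite{NS}, and partitions with logarithmic dependence on the multiplicity of a covering appear in \cite{CF}. The new point in Theorem~\ref{thm:nagata} is that the fibers are connected.

Let us outline the proofs. As in \cite{CKR} and \cite{FHRT}, we cut \(V\) into random layers according to the distance from \(T\). For Theorem~\ref{thm:main}, we treat the layers in increasing order and let the existing fibers grow into the next layer along shortest paths, with random head starts. This keeps the fibers connected, and is a variant of the random shifts of Miller, Peng and Xu \cite{MPX}. If the head starts have size \(1/\lambda\), then the label of a vertex follows a Gibbs distribution with inverse temperature \(\lambda\). The cost of an edge is governed by \(\lambda U(\lambda)\), where \(U\) is the mean energy. This can be of order \(\log k\) for a single \(\lambda\). However, once the minimal energy is subtracted, even its integral against \(d\lambda/\lambda\) is at most \(\log k\) (see Lemma~\ref{lem:energy}). We therefore choose \(\lambda\) at random.

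Gaining a factor \(\log\log k\) by averaging over scales is an idea of \cite{FHRT}, where it is applied to the radii of balls. Sums over scales of the cutting probabilities of random shifts have been studied in \cite{KPR} in connection with tree embeddings.

For Theorem~\ref{thm:beta}, we use the labeling procedure of \cite{EGK} with one change. A vertex is admitted to a round only when it is already likely to receive a label in that round.

\subsection{A deterministic version?}
A single retraction cannot have small stretch on all edges in general. It may nevertheless yield a minor that approximates the distances between terminals, as Gupta \cite{Gup} showed for trees. This is the Steiner point removal problem, and Theorem~\ref{thm:nagata} suggests the following instance of it.

\begin{question}
Suppose that \((T,d)\) has Nagata dimension at most \(n\) with constant \(\kappa\). Is there a connected retraction such that the contracted graph, with each edge \(\{t,t'\}\) given the length \(d(t,t')\), approximates \(d\) on \(T\) up to a factor depending only on \(n\) and \(\kappa\)?
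\end{question}

\section{Preliminaries}

\subsection{Graphs and heights}
We write \(uv\) for the edge \(\{u,v\}\) and \(\ell(P)\) for the length of a walk \(P\). Summing along shortest paths, we see that a random retraction has stretch at most \(\alpha\) as soon as \(\Ex\,d(f(u),f(v))\leq\alpha\,\ell(uv)\) for every edge \(uv\). Hence, by the triangle inequality, the stretch is at most \(1+\alpha\) if
\begin{equation}\label{eq:criterion}
\Ex\Bigl[\bigl(d(u,f(u))+d(v,f(v))\bigr)\,\ind{f(u)\neq f(v)}\Bigr]\leq \alpha\,\ell(uv)
\end{equation}
for every edge \(uv\). The left-hand side vanishes if \(u\), \(v\in T\).

The \textit{height} of a vertex \(v\) is \(h(v)\coloneqq d(v,T)\), and we put
\[
N(r)\coloneqq\{v\in V: h(v)\leq r\}.
\]
For every \(v\in V\) we fix a shortest path from \(v\) to \(T\) and call it the \textit{stem} of \(v\). It has length \(h(v)\) and is contained in \(N(h(v))\).

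\subsection{Random layers}\label{sec:layers}
Let \(s>1\), let \(\theta\) be uniformly distributed on \([0,1)\), and set \(r_j\coloneqq s^{j+\theta}\) for \(j\in\Z\). The sets
\[
W_j\coloneqq N(r_j)\setminus N(r_{j-1})
\]
are the \textit{random layers of ratio} \(s\). They partition \(V\setminus T\), and only finitely many of them are non-empty. We write \(j(v)=j\) if \(v\in W_j\), and \(j(v)=-\infty\) if \(v\in T\). Expectation conditional on \(\theta\) is denoted by \(\Ex_\theta\).

\begin{lemma}\label{lem:layers}
If \(uv\) is an edge with \(h(u)\leq h(v)\) and \(v\notin T\), then
\[
\Ex\bigl[r_{j(v)-1}\,\ind{j(u)<j(v)}\bigr]\leq\frac{\ell(uv)}{\log s}.
\]
\end{lemma}

\begin{proof}
The random variable \(r_{j(v)-1}\) has density \(1/(r\log s)\) on \([h(v)/s,h(v))\). Moreover, \(j(u)<j(v)\) if and only if \(h(u)\leq r_{j(v)-1}\). The expectation is therefore at most \((h(v)-h(u))/\log s\).
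\end{proof}

\subsection{Exponential clocks}\label{sec:clocks}
Let \(I\) be a finite set and let \((Z_i)_{i\in I}\) be independent exponential random variables of mean one, called \textit{clocks}. For a non-zero vector \(w\in[0,\infty)^I\), we denote by \(\sigma(w)\) the index that minimizes \(Z_i/w_i\) among the indices with \(w_i>0\). It is almost surely unique. We write \(\abs{\,\cdot\,}\) for the \(\ell_1\)-norm on \(\R^I\). The following estimates are well known (compare \cite{AS}, \cite{BNS}).

\begin{lemma}\label{lem:clocks}
Let \(w\), \(w'\in[0,\infty)^I\) be non-zero and let \(i\in I\).
\begin{enumerate}
\item\label{it:law} \(\Prob(\sigma(w)=i)=w_i/\abs{w}\).
\item\label{it:ratio} If \(\delta\geq 0\) and \(e^{-\delta}w\leq w'\leq e^{\delta}w\) coordinatewise, then
\[
\Prob\bigl(\sigma(w)=i,\ \sigma(w')\neq i\bigr)\leq 2\delta\;\Prob(\sigma(w)=i).
\]
\item\label{it:tv} \(\Prob(\sigma(w)\neq\sigma(w'))\leq\abs{w-w'}/\max\{\abs{w},\abs{w'}\}\).
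\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that \(w_i\), \(w_i'>0\) and put \(a_p\coloneqq\max\{w_p/w_i,\,w_p'/w_i'\}\) for \(p\in I\). Up to a null set, \(\sigma(w)=\sigma(w')=i\) holds precisely when \(Z_p>a_pZ_i\) for all \(p\neq i\). Since \(a_i=1\),
\begin{equation}\label{eq:joint}
\Prob\bigl(\sigma(w)=\sigma(w')=i\bigr)=\int_0^\infty\prod_{p\in I}e^{-a_pz}\,dz=\Bigl(\sum_{p\in I}a_p\Bigr)^{-1}.
\end{equation}
Statements \eqref{it:law} and \eqref{it:ratio} are trivial if \(w_i=0\). Otherwise, \eqref{it:law} is the case \(w'=w\) of \eqref{eq:joint}. In the situation of \eqref{it:ratio} we have \(a_p\leq e^{2\delta}w_p/w_i\), so \eqref{eq:joint} is at least \(e^{-2\delta}w_i/\abs{w}\geq(1-2\delta)\,w_i/\abs{w}\). This gives \eqref{it:ratio}.

Finally, \(a_p\leq\max\{w_p,w_p'\}/\min\{w_i,w_i'\}\). Summing \eqref{eq:joint} over \(i\), we get
\[
\Prob\bigl(\sigma(w)=\sigma(w')\bigr)\geq\frac{\sum_p\min\{w_p,w_p'\}}{\sum_p\max\{w_p,w_p'\}}=1-\frac{\abs{w-w'}}{\sum_p\max\{w_p,w_p'\}},
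\]
and \eqref{it:tv} follows.
\end{proof}

\section{Connected retractions of general graphs}

This section contains the proof of Theorem~\ref{thm:main}. We first show that, on an individual graph, connected retractions can be much worse than unrestricted ones.

\begin{example}\label{ex:fold}
Given \(\alpha\geq 1\), choose a weighted graph \(G\) with terminals \(T\) on which every random retraction has stretch greater than \(\alpha\). This is possible by the lower bound of \cite{CKR}. Let \(G'\) be obtained by gluing a second copy of \(G\) to \(G\) along the subgraph induced by \(T\), and declare all vertices of the second copy to be the terminals of \(G'\). Folding the first copy onto the second is a retraction of stretch \(1\). In particular, both copies are isometrically embedded in \(G'\).

Now let \(f\) be a connected retraction of \(G'\). On any path that starts in \(V\setminus T\), the first terminal belongs to \(T\). As each fiber of \(f\) is connected and contains only one terminal, \(f\) maps \(V\) to \(T\). Thus, every random connected retraction of \(G'\) has stretch greater than \(\alpha\).
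\end{example}

We now describe one step of our construction. A \textit{labeling} of a set \(A\) with \(T\subset A\subset V\) is a pair of maps \(f\colon A\to T\) and \(\rho\colon A\to[0,\infty)\) such that
\begin{itemize}
\item \(f(t)=t\) and \(\rho(t)=0\) for all \(t\in T\),
\item every \(v\in A\) is joined to \(f(v)\) by a walk of length \(\rho(v)\) on which \(f\) is constant.
\end{itemize}
If \(A=V\), then \(f\) is a connected retraction and \(d(v,f(v))\leq\rho(v)\) for all \(v\in V\).

Fix a labeling of \(A\) and a set \(W\subset V\setminus A\). An \textit{entering walk} is a walk whose first vertex lies in \(A\) and whose other vertices lie in \(W\). We suppose that every vertex of \(W\) is the end of an entering walk. For \(v\in W\) and \(t\in T\), let
\[
D_t(v)\coloneqq\min\bigl\{\rho(a)+\ell(P) : a\in f^{-1}(t),\ P\text{ an entering walk from \(a\) to \(v\)}\bigr\},
\]
where \(\min\varnothing=\infty\). If \(u\), \(v\in W\) are joined by a walk \(Q\) inside \(W\), then concatenation gives
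\begin{equation}\label{eq:lip}
D_t(v)\leq D_t(u)+\ell(Q)
\end{equation}
for all \(t\in T\). For \(v\in W\) and \(\lambda>0\) we define
\[
m(v)\coloneqq\min_{t}D_t(v)\qquad\text{and}\qquad U_v(\lambda)\coloneqq\frac{\sum_tD_t(v)\,e^{-\lambda D_t(v)}}{\sum_te^{-\lambda D_t(v)}}.
\]
Here and below, such sums range over the terminals with \(D_t(v)<\infty\).

Let \((Z_t)_{t\in T}\) be clocks and put \(w(v)\coloneqq(e^{-\lambda D_t(v)})_{t\in T}\), with \(e^{-\infty}=0\). The \textit{\(\lambda\)-extension} of the labeling to \(A\cup W\) is given by
\[
f(v)\coloneqq\sigma(w(v))\qquad\text{and}\qquad\rho(v)\coloneqq D_{f(v)}(v)
\]
for \(v\in W\). The same clocks are used for all vertices of \(W\).

\begin{lemma}\label{lem:step}
Almost surely, the \(\lambda\)-extension is a labeling of \(A\cup W\). Moreover, \(\Ex\,\rho(v)=U_v(\lambda)\) for all \(v\in W\), and
\begin{equation}\label{eq:step}
\Ex\bigl[\rho(v)\,\ind{f(u)\neq f(v)}\bigr]\leq 2\lambda\,U_v(\lambda)\,\ell(uv)
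\end{equation}
for every edge \(uv\) with \(u\), \(v\in W\).
\end{lemma}

\begin{proof}
Almost surely, for every \(v\in W\) the terminal \(f(v)\) is the unique minimizer of \(t\mapsto\lambda D_t(v)+\log Z_t\). Fix \(v\in W\), put \(t\coloneqq f(v)\), and let \(a\) and \(P\) attain the minimum in the definition of \(D_t(v)\). Let \(u\in W\) be a vertex of \(P\), and let \(Q\) be the part of \(P\) from \(u\) to \(v\). Then \(D_t(u)\leq D_t(v)-\ell(Q)\), whereas \(D_{t'}(u)\geq D_{t'}(v)-\ell(Q)\) for every \(t'\in T\) by \eqref{eq:lip}. Hence, \(t\) is also the minimizer at \(u\), and so \(f\) is constant on \(P\). Appending \(P\) to a walk of length \(\rho(a)\) from \(t\) to \(a\) in \(f^{-1}(t)\), we obtain the required walk from \(t\) to \(v\).

The formula for \(\Ex\,\rho(v)\) follows from Lemma~\ref{lem:clocks}\eqref{it:law}. If \(uv\) is an edge inside \(W\), then by \eqref{eq:lip} we may apply Lemma~\ref{lem:clocks}\eqref{it:ratio} to \(w(v)\) and \(w(u)\) with \(\delta=\lambda\,\ell(uv)\). Thus,
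\[
\Prob\bigl(f(v)=t,\ f(u)\neq t\bigr)\leq 2\lambda\,\ell(uv)\,\Prob(f(v)=t).
\]
Multiplying by \(D_t(v)\) and summing over \(t\) yields \eqref{eq:step}.
\end{proof}

The next lemma is the source of the factor \(\log\log k\) in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:energy}
For every \(v\in W\), the function \(U_v-m(v)\) is non-negative and
\begin{equation}\label{eq:integral}
\int_0^\infty\bigl(U_v(\lambda)-m(v)\bigr)\,d\lambda\leq\log k.
\end{equation}
Furthermore, for all \(\lambda>0\),
\begin{equation}\label{eq:pointwise}
U_v(\lambda)\leq m(v)+\frac{\log k}{\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
For \(\lambda\geq 0\), consider
\[
F(\lambda)\coloneqq\log\sum_te^{-\lambda(D_t(v)-m(v))}.
\]
The sum has at most \(k\) terms, each is at most \(1\), and one of them equals \(1\). Hence, \(0\leq F\leq\log k\). Since \(-F'=U_v-m(v)\geq 0\), this proves \eqref{eq:integral}. The second derivative \(F''(\lambda)\) is the variance of \(D_t(v)\) when \(t\) is drawn with probability proportional to \(e^{-\lambda D_t(v)}\). Therefore, \(U_v\) is non-increasing, and \eqref{eq:integral} implies that \(\lambda\,(U_v(\lambda)-m(v))\leq\log k\).
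\end{proof}

We can now put the steps together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set \(s\coloneqq(4+\log k)^{1/2}\), so that
\[
s\geq 2\qquad\text{and}\qquad\log k\leq s^2.
\]
Let \((W_j)\) be the random layers of ratio \(s\). Starting with the trivial labeling of \(T\), we treat the layers in increasing order. Suppose that \(N(r_{j-1})\) has been labeled. We draw \(\lambda_j\) from the probability density
\[
\frac{1}{\lambda\log s}\quad\text{on the interval}\quad\Bigl[\frac{1}{r_{j-1}},\,\frac{1}{r_{j-2}}\Bigr],
\]
and label \(N(r_j)\) by the \(\lambda_j\)-extension with \(A=N(r_{j-1})\) and \(W=W_j\). Given \(\theta\), all the \(\lambda_j\) and the clocks of all steps are independent. Every \(v\in W_j\) is the end of an entering walk, obtained by following its stem up to the first vertex in \(N(r_{j-1})\) and reversing the direction. So the construction is well-defined, and by Lemma~\ref{lem:step} it almost surely produces a labeling \((f,\rho)\) of \(V\). For \(v\in W_j\), the quantities \(m(v)\) and \(U_v\) refer to step \(j\). They are determined by \(\theta\) and the earlier steps.

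We claim that for every \(j\in\Z\),
\begin{align}
\Ex_\theta\,m(v)&\leq 4r_j &&\text{for all } v\in W_j,\label{eq:m}\\
\Ex_\theta\,\rho(v)&\leq 3r_{j+1} &&\text{for all } v\in N(r_j).\label{eq:rho}
\end{align}
Both statements hold when \(j\) is so small that \(N(r_j)=T\). Assume that \eqref{eq:rho} holds for \(j-1\). It suffices to consider \(v\in W_j\). Let \(a\) be the first vertex of the stem of \(v\) that lies in \(N(r_{j-1})\). This vertex depends only on \(\theta\), and \(m(v)\leq\rho(a)+h(v)\). Hence, \(\Ex_\theta\,m(v)\leq 3r_j+r_j\), which is \eqref{eq:m}. Using Lemma~\ref{lem:step}, \eqref{eq:pointwise} and \(\lambda_j\geq 1/r_{j-1}\), we get
\[
\Ex_\theta\,\rho(v)\leq 4r_j+r_{j-1}\log k\leq 4r_j+r_{j+1}\leq 3r_{j+1}.
\]
This proves the claim.

Now fix an edge \(uv\) with \(h(u)\leq h(v)\) and \(v\notin T\), and put
\[
X\coloneqq\bigl(\rho(u)+\rho(v)\bigr)\,\ind{f(u)\neq f(v)}.
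\]
We condition on \(\theta\) and write \(j\coloneqq j(v)\).

Suppose first that \(j(u)=j\). We condition further on the steps before step \(j\) and average \eqref{eq:step} over \(\lambda_j\). By \eqref{eq:integral}, the conditional expectation of \(\rho(v)\,\ind{f(u)\neq f(v)}\) is at most
\[
\frac{2\,\ell(uv)}{\log s}\int_{1/r_{j-1}}^{1/r_{j-2}}U_v(\lambda)\,d\lambda\leq\frac{2\,\ell(uv)}{\log s}\Bigl(\frac{m(v)}{r_{j-2}}+\log k\Bigr).
\]
In view of \eqref{eq:m}, the term in parentheses has \(\Ex_\theta\)-expectation at most \(5s^2\). The same holds with \(u\) and \(v\) interchanged, and so
\begin{equation}\label{eq:same}
\Ex_\theta\,X\leq\frac{20s^2}{\log s}\,\ell(uv).
\end{equation}

Suppose next that \(j(u)<j\). Then \(u\in N(r_{j-1})\), and \eqref{eq:rho} gives
\begin{equation}\label{eq:different}
\Ex_\theta\,X\leq 3r_j+3r_{j+1}\leq 5s^2\,r_{j-1}.
\end{equation}

Integrating \eqref{eq:same} and \eqref{eq:different} over \(\theta\) and applying Lemma~\ref{lem:layers}, we arrive at
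\[
\Ex\,X\leq\frac{25s^2}{\log s}\,\ell(uv)=50\,\frac{4+\log k}{\log(4+\log k)}\,\ell(uv).
\]
Since \(d(x,f(x))\leq\rho(x)\) for all \(x\in V\), this is an estimate of the form \eqref{eq:criterion}. The last fraction is greater than \(1\), and the theorem follows.
\end{proof}

\section{Connected retractions from random partitions}

In this section we prove Theorem~\ref{thm:beta} and the two corollaries. The following proposition is slightly more general than Theorem~\ref{thm:beta}, and it will be used again in Section~\ref{sec:nagata}.

\begin{proposition}\label{prop:partitions}
Let \(\beta>0\). Suppose that for every \(r>0\) there is a random partition of \(N(r)\) into sets of diameter at most \(\beta r\) which separates any \(u\), \(v\in N(r)\) with probability at most \(d(u,v)/r\). Then there is a random connected retraction of stretch at most \(1+114\beta\).
\end{proposition}

\begin{proof}
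We use the notation of Section~\ref{sec:layers} with \(s=2\). Given \(\theta\), let \((\mathcal P_j)_{j\in\Z}\) be independent, where \(\mathcal P_j\) is the restriction to \(N(r_j)\) of a random partition as in the hypothesis with \(r=4r_j\). The members of \(\mathcal P_j\) have diameter at most \(4\beta r_j\), and \(\mathcal P_j\) separates \(u\), \(v\in N(r_j)\) with probability at most \(d(u,v)/(4r_j)\).

We define \(f\) in rounds, beginning with \(f(t)=t\) for \(t\in T\) and with an index \(j\) so small that \(N(r_j)=T\). Let \(A\) be the set of vertices that have a label before round \(j\). For every \(C\in\mathcal P_j\), consider the components of the subgraph induced by \(C\setminus A\). If such a component has a neighbor in \(C\cap A\), we choose one such neighbor \(a\) and give the whole component the label \(f(a)\). The other components remain unlabeled. Clearly, the fibers are connected after each round.

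Put \(R(v)\coloneqq r_j\) if \(v\) receives its label in round \(j\), and \(R(v)\coloneqq 0\) if \(v\in T\). Since \(4\beta r_j+8\beta r_{j-1}=8\beta r_j\), induction on the rounds shows that
\begin{equation}\label{eq:displacement}
d(v,f(v))\leq 8\beta R(v).
\end{equation}

We condition on \(\theta\) until the last step of the proof. Let \(\mathcal F_j\) denote the history before round \(j\). Suppose that \(h(v)\leq r_j\) and that \(v\) is unlabeled before round \(j\). The stem of \(v\) lies in \(N(r_j)\). By a union bound over its edges, it is contained in a single \(C\in\mathcal P_j\) with conditional probability at least \(3/4\). In that case its first labeled vertex belongs to \(C\cap A\) and is adjacent to the component of \(v\), so \(v\) is labeled in round \(j\). The same reasoning applies in all later rounds. Hence, every vertex is almost surely labeled, and whenever \(h(v)\leq r_j\) we have
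\begin{equation}\label{eq:tail}
\Prob\bigl(R(v)\geq r_{j+n}\mid\mathcal F_j\bigr)\leq 4^{-n}
\end{equation}
for all \(n\geq 0\). It follows that \(\Ex[R(v)\mid\mathcal F_j]\leq\sum_{n\geq 0}4^{-n}r_{j+n}=2r_j\).

Fix an edge \(uv\) with \(h(u)\leq h(v)\) and \(v\notin T\). We put \(j\coloneqq j(v)\) and
\[
Y\coloneqq d(u,f(u))+d(v,f(v)).
\]
By \eqref{eq:displacement} and the preceding estimate,
\begin{equation}\label{eq:Y}
\Ex[Y\mid\mathcal F_i]\leq 32\beta r_i\qquad\text{for all } i\geq j.
\end{equation}
If \(j(u)<j\), we only use the resulting bound \(\Ex_\theta\,Y\leq 64\beta r_{j-1}\).

Suppose that \(j(u)=j\). Then neither \(u\) nor \(v\) is labeled before round \(j\). For \(i\geq j\), let \(S_i\) be the event that both are unlabeled before round \(i\) and that \(\mathcal P_i\) separates them. Adjacent unlabeled vertices in the same member of \(\mathcal P_i\) lie in the same component and are treated alike in round \(i\). So if \(f(u)\neq f(v)\), then \(S_i\) occurs for the first round \(i\) in which one of the two is labeled. By \eqref{eq:tail} and the independence of the partitions, \(S_i\) has probability at most \(4^{j-i}\,\ell(uv)/(4r_i)\). As \(S_i\) is determined by \(\mathcal F_{i+1}\), we deduce from \eqref{eq:Y} that
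\[
\Ex_\theta\bigl[Y\,\ind{f(u)\neq f(v)}\bigr]\leq\sum_{i\geq j}4^{j-i}\,\frac{\ell(uv)}{4r_i}\cdot 32\beta r_{i+1}=\frac{64}{3}\,\beta\,\ell(uv).
\]

Finally, we integrate over \(\theta\). By Lemma~\ref{lem:layers},
\[
\Ex\bigl[Y\,\ind{f(u)\neq f(v)}\bigr]\leq\Bigl(\frac{64}{\log 2}+\frac{64}{3}\Bigr)\beta\,\ell(uv)\leq 114\,\beta\,\ell(uv).
\]
This is \eqref{eq:criterion} with \(\alpha=114\beta\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Given \(r>0\), take the random partition of \(V\) with \(\Delta=\beta r\) and restrict it to \(N(r)\). Proposition~\ref{prop:partitions} applies, and \(1+114\beta\leq 115\beta\).
\end{proof}

It remains to prove Corollaries~\ref{cor:flow} and \ref{cor:minor}. The passage from stretch to congestion is a standard duality argument (see \cite{EGK}, \cite{LM}, \cite{Rae}), which we include for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
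Suppose that for every choice of edge lengths there is a random connected retraction of stretch at most \(\alpha\). By Theorems~\ref{thm:main} and \ref{thm:beta}, it suffices to find a minor-based flow sparsifier of quality \(\alpha\).

Consider a connected retraction \(f\) together with a simple path in \(G\) between each pair of terminals. Send along each of these paths an amount of flow equal to the corresponding capacity of \(H_f\), and let \(x\in\R^E\) record the total flow on each edge. The set \(\mathcal X\) of all vectors obtained in this way is finite. Given lengths \(\ell\in(0,\infty)^E\), take shortest paths and a random connected retraction of stretch at most \(\alpha\). Then
\[
\Ex\,\langle\ell,x\rangle=\sum_{uv\in E}c(uv)\,\Ex\,d(f(u),f(v))\leq\alpha\,\langle\ell,c\rangle.
\]
Thus \(\min_{x\in\mathcal X}\langle\ell,x\rangle\leq\alpha\langle\ell,c\rangle\), and by continuity this holds for all \(\ell\in[0,\infty)^E\). By the separation theorem, some convex combination \(\sum_ip_ix_i\) of members of \(\mathcal X\) is coordinatewise at most \(\alpha c\). Let \(f_i\) be a retraction that gives rise to \(x_i\), and put \(H\coloneqq\sum_ip_iH_{f_i}\).

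A flow in \((G,c)\) projects to a flow in each \(H_{f_i}\) that meets the same demand. So every demand routable in \((G,c)\) is routable in \(H\). Conversely, by the choice of the \(p_i\), the capacities of \(H\) form a demand that is routable in \((G,\alpha c)\). Replacing each edge of \(H\) by the corresponding flow, we turn any routing in \(H\) into a routing in \((G,\alpha c)\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
By the main theorem of \cite{CF}, there are absolute constants \(C\), \(\delta>0\) with the following property. For every \(\Delta>0\), each weighted \(K_q\)-minor-free graph has a random partition into sets of diameter at most \(\Delta\), such that any given ball of radius \(\gamma\Delta\) with \(\gamma\leq\delta\) is contained in one part with probability at least \(e^{-C\gamma\log q}\). Such a graph is therefore \(\beta\)-decomposable with \(\beta=\max\{1,\,C\log q,\,1/\delta\}\), and Corollary~\ref{cor:flow} applies.
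\end{proof}

\section{Retracting onto terminals of bounded Nagata dimension}\label{sec:nagata}

To prove Theorem~\ref{thm:nagata}, we turn coverings of \(T\) into random partitions of the sets \(N(r)\) by means of exponential clocks.

\begin{proof}[Proof of Theorem~\ref{thm:nagata}]
Fix \(r>0\) and put
\[
R\coloneqq 4r\log(n+2)\qquad\text{and}\qquad\lambda\coloneqq\frac{1}{4r}.
\]
Then \(R\geq r\) and \(e^{\lambda R}=n+2\). Choose a covering \(\mathcal B\) of \(T\) by non-empty sets of diameter at most \(4\kappa R\), such that every subset of \(T\) of diameter at most \(4R\) meets at most \(n+1\) of them. For \(v\in N(r)\) and \(B\in\mathcal B\), let
\[
w_B(v)\coloneqq\exp\bigl(\lambda\max\{0,\,2R-d(v,B)\}\bigr)-1.
\]
If \(w_B(v)>0\), then \(B\) meets the set of terminals within distance \(2R\) of \(v\). Hence, the vector \(w(v)\) has at most \(n+1\) non-zero entries. Some \(B\in\mathcal B\) satisfies \(d(v,B)\leq R\), and so \(\abs{w(v)}\geq n+1\).

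Using clocks indexed by \(\mathcal B\), we partition \(N(r)\) according to the value of \(\sigma(w(v))\). The part that belongs to \(B\) lies within distance \(2R\) of \(B\). Its diameter is thus at most \(4(\kappa+1)R=\beta r\), where
\[
\beta\coloneqq 16\,(\kappa+1)\log(n+2).
\]

Let \(u\), \(v\in N(r)\). Since \(\log(w_B+1)\) is \(\lambda\)-Lipschitz,
\[
w_B(u)-w_B(v)\leq\lambda\,d(u,v)\,\bigl(w_B(u)+1\bigr).
\]
There are at most \(n+1\) sets \(B\) with \(w_B(u)>w_B(v)\). Summing over them, we obtain
\[
\sum_{B\in\mathcal B}\max\{0,\,w_B(u)-w_B(v)\}\leq\lambda\,d(u,v)\bigl(\abs{w(u)}+n+1\bigr)\leq 2\lambda\,d(u,v)\,\abs{w(u)}.
\]
Together with the same inequality for \(u\) and \(v\) interchanged, this gives
\[
\abs{w(u)-w(v)}\leq 4\lambda\,d(u,v)\max\{\abs{w(u)},\abs{w(v)}\}.
\]
By Lemma~\ref{lem:clocks}\eqref{it:tv}, the partition separates \(u\) and \(v\) with probability at most \(4\lambda\,d(u,v)=d(u,v)/r\). Proposition~\ref{prop:partitions} now provides a random connected retraction of stretch at most
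\[
1+1824\,(\kappa+1)\log(n+2)\leq 2000\,(\kappa+1)\log(n+2).\qedhere
\]
\end{proof}

\end{document}
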